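\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\NNef}{NNef}

\begin{document}

\title[Non-nef loci of logarithmic tensors]{Non-nef loci of logarithmic tensors on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

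\begin{abstract}
Let $B$ be a reduced simple normal crossing divisor on a compact K\"ahler manifold $X$, and let $\alpha$ be a nef class with $K_X+B+\alpha$ pseudo-effective. An inequality of Campana and P\u aun bounds the slope of a subsheaf $\cF\subset\otimes^mT^\star_X\la B\ra$ by $m$ times the degree of $K_X+B+\alpha$. Its known versions concern mobile classes. We show that it holds on every curve which is not contained in the singular set of $\cF$, in the non-nef locus of $K_X+B+\alpha$, or in the union of the subvarieties $V$ for which $K_{\wt V}+\alpha$ is not pseudo-effective. More precisely, outside the first two sets, the non-nef locus of the difference of the two sides is covered by such uniruled subvarieties. We also bound the multiplicities along this locus, independently of $\cF$ and $m$. As a consequence, the bend-and-break theorem of Miyaoka and Mori extends from the canonical bundle to arbitrary twisted tensors.
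\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, and let $B=\sum B_k$ be a reduced divisor with simple normal crossings, possibly zero. We write $T_X\la B\ra$ for the bundle of vector fields tangent to $B$, and $T_X^\star\la B\ra$ for its dual. Line bundles, divisors and closed forms are often identified with their cohomology classes.

Let $\cF\subset\otimes^mT_X^\star\la B\ra$ be a coherent subsheaf of rank $r$, with $m,r\geq1$. Let $\alpha$ be a nef class such that $K_X+B+\alpha$ is pseudo-effective. We ask for which classes $\gamma$ of bidimension $(1,1)$ one has
\begin{equation}\label{slope}
c_1(\cF)\cdot\gamma\leq mr\,(K_X+B+\alpha)\cdot\gamma .
\end{equation}

Campana and P\u aun \cite[Theorem 1.1]{CP16} proved \eqref{slope} for $\gamma=\omega^{n-1}$ and $\alpha$ semi-positive, extending Miyaoka's generic semi-positivity theorem. Their proof rests on an observation of Enoki \cite{Eno}: the mean curvature of the tangent bundle is the Ricci curvature, which one can prescribe. See \cite{Cao,Gue,IJZ} for related results. They asked whether $\gamma$ can be any mobile class. For $\alpha=0$ they proved this on projective manifolds in \cite{CP19}. The K\"ahler case with $B=0$ and $\alpha=0$ is due to Cao and P\u aun \cite{CaP}, after Ou \cite{Ou}. The general mobile case can now be deduced from \cite{CP16} and Tosatti's duality theorem \cite{Tos}.

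These results say that a certain $(1,1)$-class is pseudo-effective. They give no information on a prescribed curve, because the class could be negative on it. Our purpose is to locate and to bound this negativity.

We use the following notation, explained further in Section 2. For a prime divisor $E$ over $X$, we denote by $a_B(E)\geq0$ its log discrepancy with respect to $(X,B)$. For a pseudo-effective class $\xi$, we denote by $\nu_E(\xi)$ its minimal multiplicity along $E$ and by $\NNef(\xi)$ its non-nef locus. For an irreducible subvariety $V\subset X$, let $\wt V\to V$ be a K\"ahler log resolution, and let $B_{\wt V}$ be the reduced preimage of the components of $B$ which do not contain $V$. Let $Z(\cF)$ be the set where $\cF$ is not a subbundle. Finally, let $\kappa=\kappa(n,m,r)$ be the largest total number of occurrences of the letter $1$ in $r$ distinct words of length $m$ on the alphabet $\{1,\dots,n\}$. Thus $m\leq\kappa\leq mr$.

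\begin{theo}\label{main}
Let $\alpha$ be nef, with $K_X+B+\alpha$ pseudo-effective. For $\cF\subset\otimes^mT_X^\star\la B\ra$ of rank $r$, put
\[
\zeta_\cF=K_X+B+\alpha-\frac1\kappa\,c_1(\cF).
\]
\begin{enumerate}
\item[(a)] The class $\zeta_\cF$ is pseudo-effective.
\item[(b)] If the centre of $E$ on $X$ is not contained in $Z(\cF)$, then
\[
\nu_E(\zeta_\cF)\leq a_B(E)+\nu_E(K_X+B+\alpha).
\]
\item[(c)] Every point of $\NNef(\zeta_\cF)$ outside $Z(\cF)\cup\NNef(K_X+B+\alpha)$ lies on a positive-dimensional uniruled subvariety $V\subset\NNef(\zeta_\cF)$ such that $K_{\wt V}+\alpha$ is not pseudo-effective.
\item[(d)] If $K_{\wt V}+B_{\wt V}+\alpha$ is pseudo-effective for every positive-dimensional subvariety $V$, then $\NNef(\zeta_\cF)\subset Z(\cF)$. In particular, $\zeta_\cF$ is nef for every subbundle $\cF$.
\end{enumerate}
\end{theo}

Hence \eqref{slope} holds, with $\kappa$ in place of $mr$, on every irreducible curve through a point which lies neither in $Z(\cF)\cup\NNef(K_X+B+\alpha)$ nor on a subvariety as in (c). Part (a) only adds the optimal constant to what was known; the substance is in (b), (c) and (d). In Section 5 we show that the coefficient of $a_B(E)$ in (b) is optimal. We also show that \eqref{slope} can fail on a rational curve, even if $K_X$ is ample and $\cF$ is a subbundle.

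The proof goes through two statements on tensors. An \emph{$m$-fold tensor with values in a line bundle $M$} is a non-zero section
\[
u\in H^0\big(X,\ \Lambda^{p_1}T_X\la B\ra\otimes\dots\otimes\Lambda^{p_m}T_X\la B\ra\otimes M\big),\qquad 0\leq p_i\leq n .
\]
We write $\ord_E(u)$ for the order along $E$ of the ideal generated by its coefficients. In the first statement the twist may be singular.

\begin{theo}\label{key}
Let $u$ be an $m$-fold tensor with values in $M$. Let $\Xi\in\xi$ and $\Theta\in K_X+B+\xi$ be closed positive $(1,1)$-currents such that
\begin{equation}\label{hyp}
\nu_E(\Xi)\leq a_B(E)+\nu_E(\Theta)\quad\text{for all }E.
\end{equation}
Then $\xi+\frac1mM$ is pseudo-effective, and
\begin{equation}\label{concl}
\nu_E\Big(\xi+\frac1mM\Big)\leq a_B(E)+\nu_E(\Theta)+\frac1m\ord_E(u)\quad\text{for all }E.
\end{equation}
\end{theo}

Where $u$ does not vanish, the conclusion has the same form as the hypothesis. If we can keep $\Theta$ non-singular at such a point, we may therefore add $\frac1mM$ again and again, and the multiplicities stay bounded. This forces $M$ to be nef at that point.

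The obstruction to the choice of $\Theta$ is the following. Let $U\subset X$ be any subset. Let $h:S\to X$ be a holomorphic map from a positive-dimensional projective manifold, generically finite onto its image, with $h(S)\cap U\neq\emptyset$. Let $B_S^U$ be the sum of the prime divisors $D\subset S$ such that $h(D)$ meets $U$ and lies in a component of $B$ not containing $h(S)$. We call $h$ \emph{negative for $U$} if
\[
(K_S+B_S^U+h^\star\alpha)\cdot C<0
\]
for the general member $C$ of some covering family of curves on $S$.

\begin{theo}\label{point}
Let $\alpha$ be any nef class, and let $U\subset X$ be a subset for which there is no negative map. Let $u$ be an $m$-fold tensor with values in $M$, and let $x\in U$ with $u(x)\neq0$. Then $M+m\alpha$ is pseudo-effective and $x\notin\NNef(M+m\alpha)$.
\end{theo}

\begin{cor}\label{bb}
Let $B=0$, and let $u$ be an $m$-fold tensor with values in $M$ such that $u(x)\neq0$. If no rational curve passes through $x$, then $M$ is pseudo-effective and $x\notin\NNef(M)$. If $C\ni x$ is an irreducible curve with $M\cdot C<0$, then there is a rational curve $\Gamma\ni x$ with
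\[
\omega\cdot\Gamma\leq m(n+1)\,\frac{\omega\cdot C}{-M\cdot C}.
\]
\end{cor}

For the tautological section of $\Lambda^nT_X\la B\ra\otimes(K_X+B)$, statements of this kind are familiar. They include bend-and-break \cite{MM,JLR} (see \cite{LSWZ} for K\"ahler spaces), the uniruledness of the non-nef locus of an adjoint class \cite{Tak,BBP}, and the nefness of $K_X+B$ for Mori hyperbolic pairs \cite{LZ,Sva}. For foliations, rational curves are produced in \cite{BM}. A general tensor has no leaves along which curves could be deformed, and $M$ is not an adjoint class. Theorem \ref{key} is what reduces the problem to adjoint classes.

Section 2 collects the tools. Two of them come from recent preprints: the transcendental Morse inequality \cite{Tos} and the K\"ahler minimal model program \cite{HLX,HX}. If $X$ is projective and all classes lie in $NS(X)_\R$, they can be replaced by \cite{BDPP,BFJ,BCHM}; to our knowledge the results are new in this case too. In Section 3 we prove Theorem \ref{key}. We apply Enoki's inequality to metrics which approximate the positive part of the class $\xi+\frac1mM$ itself, and we derive from it a pointwise bound in addition to the usual integral one. The iteration is carried out in Section 4.

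\section{Pseudo-effective classes and minimal models}

We normalize $dd^c$ so that $dd^c\log|z|^2=[z=0]$. A \emph{model} of $X$ is a bimeromorphic morphism $\pi:Y\to X$ from a compact K\"ahler manifold. For a prime divisor $E$ on a model we put
\[
a(E)=1+\ord_EK_{Y/X},\qquad a_B(E)=a(E)-\ord_EB .
\]
For a closed almost positive current $T$, let $\nu_E(T)$ be the coefficient of $[E]$ in $\pi^\star T$. We say that $T$ has \emph{logarithmic poles} if its potentials have analytic singularities, and its pull-back to a principalization of the corresponding ideal is the sum of a smooth form and an effective $\R$-divisor.

\begin{theo}[\cite{Dem,DP}]\label{reg}
Let $T$ be a closed positive $(1,1)$-current. There are currents $T_k\geq-\ep_k\omega$ with logarithmic poles in the class of $T$, where $\ep_k\to0$, such that
\[
\nu_E(T)-a(E)/k\leq\nu_E(T_k)\leq\nu_E(T)\quad\text{for all }E.
\]
\end{theo}

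Here the poles of $T_k$ are those of the multiplier ideal of $kT$, with coefficient $1/k$. The two inequalities come from the definition of this ideal and from the Ohsawa--Takegoshi theorem.

For a pseudo-effective class $\xi$, we set, following \cite{Bou},
\[
\nu_E(\xi)=\sup_{\ep>0}\ \inf\{\nu_E(T):0\leq T\in\xi+\ep\omega\}.
\]
This function of $\xi$ is homogeneous, lower semi-continuous, and zero on nef classes. If $\xi$ is big, it is computed by a current with minimal singularities. The set $\NNef(\xi)$ consists of the points $x$ such that $\nu_E(\xi)>0$ for the exceptional divisor $E$ of the blow-up of $x$. It is a countable union of analytic sets, and it is empty exactly when $\xi$ is nef. If $x\notin\NNef(\xi)$, each class $\xi+\ep\omega$ contains a positive current which is smooth near $x$. In particular $\xi\cdot C\geq0$ for every irreducible curve $C\ni x$.

\begin{theo}[{\cite[Theorem 1.1, Corollary 1.2]{Tos}}]\label{morse}
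On a compact K\"ahler manifold, $\vol(\beta_1-\beta_2)\geq\beta_1^n-n\beta_1^{n-1}\cdot\beta_2$ for all nef classes $\beta_1,\beta_2$. The volume is differentiable at every big class $\eta$, with differential $n\la\eta^{n-1}\ra$.
\end{theo}

Recall from \cite{BDPP} that $\vol(\eta)$ and the positive product $\la\eta^{n-1}\ra$ are simultaneous limits of $Q^n$ and $\pi_\star Q^{n-1}$, for decompositions $\pi^\star\eta=Q+N$ with $Q$ K\"ahler and $N$ an effective $\R$-divisor.

\begin{theo}[{\cite[Theorem 1.5]{HX}, \cite[Proposition 1.8]{HLX}}]\label{mmp}
Let $W\to X$ be a model and let $L=K_W+\Delta+\beta$, where $\beta$ is a K\"ahler class and $\Delta$ has simple normal crossings and coefficients in $[0,1]$. There is a finite sequence of divisorial contractions and flips of normal compact K\"ahler spaces
\[
W=X_0\dashrightarrow\dots\dashrightarrow X_l ,
\]
attached to projective contractions $f_i:X_i\to Z_i$ of curves on which the transform $L_i$ of $L$ is negative. Either $L_l$ is nef, or there is one more such contraction $f_l$, of fibre type. One may begin with steps over $X$, until one reaches a space $X'\to X$ on which the transform of $L$ is nef over $X$.
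\end{theo}

The references assume that the coefficients of $\Delta$ are less than $1$. This is arranged by moving a small multiple of $\Delta$ into $\beta$. On a common resolution $\sigma:\wh W\to W$, $q:\wh W\to X_i$ we have, as usual,
\begin{equation}\label{neg}
\sigma^\star L=q^\star L_i+R_i ,
\end{equation}
with $R_i$ effective and $q$-exceptional. Every $\sigma$-exceptional divisor is $q$-exceptional.

We need Fujita approximations which are almost orthogonal to the relative canonical divisor. Their existence was conjectured by Li \cite{Li}, and they are the ``special'' approximations of Trusiani \cite{Tr1,Tr2}. The following version, in which the class may be perturbed, has a short proof.

\begin{lem}\label{fujita}
Let $\eta$ be a big class. There are numbers $\delta_j\downarrow0$, models $\pi_j:Y_j\to X$ and decompositions $\pi_j^\star(\eta+\delta_j\omega)=P_j+N_j$, with $P_j$ K\"ahler and $N_j$ an effective $\R$-divisor, such that
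\[
P_j^n\to\vol(\eta),\qquad P_j^{n-1}\cdot(N_j+K_{Y_j/X})\to0 .
\]
The $Y_j$ can be taken in any given cofinal family of models.
\end{lem}

\begin{proof}
Put $\eta_\delta=\eta+\delta\omega$. All limits below are for $\delta\to0$. Choose $\pi_0:W\to X$ and $\pi_0^\star\eta=Q_0+N_0$, with $Q_0$ K\"ahler and $N_0$ effective, such that
\[
Q_0^n\geq\vol(\eta)-\delta^2,\qquad Q_0^{n-1}\cdot\pi_0^\star\omega\geq\la\eta^{n-1}\ra\cdot\omega-\delta .
\]
Let $Q=Q_0+\delta\pi_0^\star\omega$. By Theorem \ref{morse}, $Q^n\geq\vol(\eta_\delta)-o(\delta)$.

Fix $c>0$ with $\omega-cK_X$ K\"ahler. For $t\geq0$, the differentiable function $f(t)=\vol(Q+tK_{W/X})$ takes values in $[Q^n,\vol(\eta_\delta)]$. Hence $f'(t)=o(1)$ for some $t\in(0,c\delta)$. For this $t$, the big class $Q+tK_{W/X}$ is $t$ times the sum of $K_W$ and a K\"ahler class. Theorem \ref{mmp} and \eqref{neg} give $\sigma:Y\to W$ and
\[
\sigma^\star(Q+tK_{W/X})=P+R ,
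\]
with $P$ nef, $R$ effective, $P^n=f(t)$ and $P^{n-1}\cdot K_{Y/W}=0$. We have $f(t+s)\geq\vol(P+s\sigma^\star K_{W/X})$, with equality at $s=0$. So the derivatives at $s=0$ agree, and
\[
nP^{n-1}\cdot K_{Y/X}=f'(t)=o(1).
\]

Let $\pi=\pi_0\circ\sigma$ and $N=R+\sigma^\star(N_0-tK_{W/X})$. Then $\pi^\star\eta_\delta=P+N$, and $N$ is effective by the negativity lemma. Take $C$, independent of $\delta$, with $C\omega\pm\eta_\delta$ K\"ahler. For $0<s<1$ we write $P+sN$ as the difference of the nef classes $P+s\pi^\star(\eta_\delta+C\omega)$ and $s(P+C\pi^\star\omega)$. Since $P^k\cdot\pi^\star\omega^{n-k}\leq C^k\omega^n$, the Morse inequality gives
\[
\vol(\eta_\delta)\geq\vol(P+sN)\geq P^n+ns\,P^{n-1}\cdot N-C's^2
\]
with a uniform constant $C'$. As $P^n=\vol(\eta_\delta)-o(1)$, it follows that $P^{n-1}\cdot N=o(1)$.

Passing to a higher model changes neither $P^n$ nor $P^{n-1}\cdot(N+K_{Y/X})$. On every sufficiently high model there is an effective $F$ with $P-F$ K\"ahler. We replace $(P,N)$ by $(P-sF,N+sF)$ with $s>0$ very small.
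\end{proof}

\section{Proof of Theorem \ref{key}}

In Steps 1--5 we prove the following statement. Theorem \ref{key} is deduced from it in Step 6.

\begin{prop}\label{klt}
Let $0<t<1$. Let $\Xi\in\xi$ and $\Theta\in K_X+tB+\xi$ be closed positive currents with logarithmic poles such that
\begin{equation}\label{hypklt}
\nu_E(\Xi)+t\ord_EB-\nu_E(\Theta)<a(E)\quad\text{for all }E.
\end{equation}
Then $\zeta=\xi+\frac1mM$ is pseudo-effective, and for all $E$,
\[
\nu_E(\zeta)\leq a(E)-t\ord_EB+\nu_E(\Theta)+\frac1m\ord_E(u).
\]
\end{prop}

We fix smooth metrics on all the line bundles that occur. For a divisor $D$, we write $s_D$ for its canonical section and $\theta_D$ for the curvature form; $\theta_M$ is the curvature form of $M$. Write
\[
\Xi=\theta_\xi+dd^c\phi_\Xi,\qquad\Theta=\theta_\xi+t\theta_B-\Ric\omega+dd^c\phi_\Theta ,
\]
with $\theta_\xi$ smooth, and put $\theta_\zeta=\theta_\xi+\frac1m\theta_M$. By \eqref{hypklt}, the measure
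\[
\mu=e^{\phi_\Theta-\phi_\Xi}\,|s_B|^{-2t}\,\omega^n
\]
is finite. We normalize $\phi_\Theta$ so that its mass is $1$.

Call a model $\pi:Y\to X$ \emph{adapted} if $\pi^\star\Xi=\beta+[G]$ and $\pi^\star\Theta=\gamma+[H]$ with $\beta,\gamma$ smooth and semi-positive, and if $G+H+\pi^\star B+K_{Y/X}$ is supported on a simple normal crossing divisor $D=\sum D_i$. On such a model,
\[
\mu=\prod|s_{D_i}|^{-2d_i}\,dV,\qquad\sum d_iD_i=G-H+t\pi^\star B-K_{Y/X},\qquad d_i<1 ,
\]
where $dV$ is a smooth volume form with $\Ric dV=\beta-\gamma+\sum d_i\theta_{D_i}$. The density of $\mu$ on $Y$ is in $L^p$ for some $p>1$. Hence the $\omega$-psh functions $\varphi$ on $X$ with $\sup\varphi=0$ form a bounded subset of $L^{2n}(\mu)$.

For a K\"ahler metric $\Omega$ on $Y$ we put $\mu_\Omega=\Omega^n/\int_Y\Omega^n$ and, on $Y\setminus D$,
\[
\psi_\Omega=\frac1m\log|u|^2_\Omega+\phi_\Xi .
\]

\medskip
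\noindent\textbf{Step 1.} We establish a form of Enoki's inequality. The regularization of $\mu$ is as in \cite{CP16,Gue}.

\begin{lem}\label{enoki}
Let $P$ be a K\"ahler class on an adapted model $Y$, and let $\ep>0$. There are a K\"ahler metric $\Omega\in P$, a function $\psi\in L^1(Y)$ and a positive measure $e$ of mass at most $\ep$ such that:
\begin{enumerate}
\item[(i)] $\big(\pi^\star\theta_\zeta+2[K_{Y/X}]+dd^c\psi\big)\wedge\Omega^{n-1}\geq-e$;
\item[(ii)] $|\psi-\psi_\Omega|\leq1$ outside a set of $\mu$-measure at most $\ep$;
\item[(iii)] $\mu_\Omega-\mu$ has total variation at most $\ep$, and $\int|\varphi|^{2n}d\mu_\Omega\leq1+\int|\varphi|^{2n}d\mu$ for every $\omega$-psh function $\varphi$ on $X$ with $\sup\varphi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a K\"ahler form $\omega_Y\in P$. We use two small parameters $\rho,\lambda>0$. In this proof, constants $C$ may depend on $Y$ and $P$, but not on $\rho$ or $\lambda$. Put
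\[
\ell_i=\log(|s_{D_i}|^2+\rho^2),\qquad\chi_i=\frac{\rho^2}{|s_{D_i}|^2+\rho^2},\qquad\chi=\sum\chi_i .
\]
Then
\begin{equation}\label{hess}
\theta_{D_i}+dd^c\ell_i=\tau_i+\chi_i\theta_{D_i},\qquad
\tau_i=\frac{\sqrt{-1}}{2\pi}\,\frac{\rho^2\la\nabla s_{D_i},\nabla s_{D_i}\ra}{(|s_{D_i}|^2+\rho^2)^2}\geq0 .
\end{equation}
By Yau's theorem there is $\Omega\in P$ with $\Omega^n$ proportional to $e^{-\sum d_i\ell_i}dV$. As $\rho\to0$, the density of $\mu_\Omega$ tends to that of $\mu$ in $L^p(dV)$ for some $p>1$. The functions $\varphi\circ\pi$ are bounded in every $L^q(dV)$ with $q<\infty$. So (iii) holds for small $\rho$.

The normalized potentials of $\Omega$ are bounded independently of $\rho$ by \cite{Kol}. The Chern--Levine--Nirenberg inequality then gives
\begin{equation}\label{cln}
\int_Y\big|\log|s_D|\big|\ \omega_Y\wedge\Omega^{n-1}\leq C .
\end{equation}
By the Laplacian estimate of \cite[Appendix B]{BBEGZ} and the equation, $\Omega$ is uniformly equivalent to $\omega_Y$ on each compact subset of $Y\setminus D$.

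Let $B_Y$ be the strict transform of $B$, and let $g_0$ be a smooth Hermitian metric on $T_Y\la B_Y\ra$. We view real $(1,1)$-forms as Hermitian forms on this bundle. Thus $\omega_Y\leq Cg_0$. If $D_i\subset B_Y$, then $|\nabla_vs_{D_i}|\leq C|s_{D_i}|\,|v|_{g_0}$, and so $\tau_i\leq C\chi_ig_0$.

Write $G+K_{Y/X}=\sum b_iD_i$, and put $\Xi_\rho=\beta+\sum b_i\tau_i\geq0$. The coefficients of $\pi^\star B-K_{Y/X}$ are at most $1$, so this divisor is at most $B_Y+K_{Y/X}$. Hence $\sum d_iD_i\leq B_Y+\sum b_iD_i$, and
\begin{equation}\label{ric}
\Ric\Omega=\beta-\gamma+\sum d_i(\tau_i+\chi_i\theta_{D_i})\leq\Xi_\rho+C\chi g_0 .
\end{equation}

Endow $T_Y\la B_Y\ra$ with the smooth metric $g=\Omega+\lambda g_0$. It is induced by the diagonal embedding in $(T_Y,\Omega)\oplus(T_Y\la B_Y\ra,\lambda g_0)$. Curvature decreases in subbundles, and the $\Omega$-trace of the curvature of $(T_Y,\Omega)$ is $\Ric\Omega$. Therefore the $\Omega$-trace of the curvature of $g$, viewed as a Hermitian form, is at most
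\[
\Psi=\Xi_\rho+C(\chi+\lambda\tr_\Omega\omega_Y)\,g_0 .
\]
Since $\Psi\geq0$, the eigenvalues of the mean curvature of each exterior power of $(T_Y\la B_Y\ra,g)$ are at most $\tr_g\Psi$. Since $g\geq\Omega$ and $g\geq\lambda g_0$,
\begin{equation}\label{trace}
\tr_g\Psi\leq\tr_\Omega\Xi_\rho+C\chi/\lambda+C\tr_g(\lambda g_0)\tr_\Omega\omega_Y .
\end{equation}

Let $J$ be the Jacobian of $\pi$, a section of $K_{Y/X}$. As $\Lambda^pT=\Lambda^{n-p}T^\star\otimes K^{-1}$, the tensor $\wt u=J^m\pi^\star u$ is holomorphic on $Y$. It is logarithmic at the general points of $B_Y$, hence everywhere by Hartogs' theorem. So it is an $m$-fold tensor on $(Y,B_Y)$ with values in $\pi^\star M+mK_{Y/X}$. The Poincar\'e--Lelong inequality gives, in the sense of distributions,
\begin{equation}\label{pl}
\tr_\Omega\Big(\frac1m\pi^\star\theta_M+\theta_{K_{Y/X}}+\frac1mdd^c\log|\wt u|_g^2\Big)\geq-\tr_g\Psi .
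\end{equation}

Now define
\[
\psi=\frac1m\log|\wt u|^2_g-\log|J|^2+\phi_\Xi\circ\pi+\sum b_i\big(\ell_i-\log|s_{D_i}|^2\big).
\]
By \eqref{hess}, the current $\pi^\star\theta_\zeta+2[K_{Y/X}]+dd^c\psi$ is the sum of the current in \eqref{pl} and of $\Xi_\rho+\sum b_i\chi_i\theta_{D_i}$. By \eqref{trace}, property (i) holds with
\[
e=C\lambda^{-1}\chi\,\Omega^n+C\big(\chi+\tr_g(\lambda g_0)\big)\,\omega_Y\wedge\Omega^{n-1}.
\]

The function $\chi+\tr_g(\lambda g_0)$ is uniformly bounded. By \eqref{cln}, we can choose a neighbourhood $O$ of $D$, with $\mu(O)\leq\ep$, on which the second term of $e$ has mass at most $\ep/3$ for all $\rho$ and $\lambda$. On $Y\setminus O$, the functions $\chi+\tr_g(\lambda g_0)$ and $\psi-\psi_\Omega$ tend uniformly to $0$ as $(\lambda,\rho)\to0$. Finally, $\int\chi\,\Omega^n\to0$ as $\rho\to0$. It suffices to choose first $\lambda$ and then $\rho$ small enough.
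\end{proof}

\medskip
\noindent\textbf{Step 2.} We show that $\zeta$ is pseudo-effective. Integrating (i) and letting $\ep\to0$, we get
\[
(\pi^\star\zeta+2K_{Y/X})\cdot P^{n-1}\geq0
\]
for every K\"ahler class $P$ on an adapted model. Let $\tau>0$ be such that $\eta=\zeta+\tau\omega$ is big. Apply Lemma \ref{fujita} to $\eta$, with adapted models. Then
\[
\tau\,\pi_j^\star\omega\cdot P_j^{n-1}\leq P_j^n+(N_j+2K_{Y_j/X})\cdot P_j^{n-1}=P_j^n+o(1).
\]
By the Khovanskii--Teissier inequality, the left side is at least $\tau(\omega^n)^{1/n}(P_j^n)^{1-1/n}$. So $\vol(\zeta+\tau\omega)\geq\tau^n\omega^n$. The volume is continuous, and it is positive exactly on the big cone. Hence $\zeta+\tau\omega$ is big for every $\tau>0$.

\medskip
\noindent\textbf{Step 3.} The next lemma turns (i) into an upper bound outside a small set. The combination of an auxiliary Monge--Amp\`ere equation with De Giorgi's iteration is taken from \cite{GPT}. See \cite{GPSS,GT} for related bounds on subharmonic functions.

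\begin{lem}\label{dg}
Let $(Y,\Omega)$ be a compact K\"ahler manifold of dimension $n$. Let $A<\infty$ be the supremum of $\|v\|_{L^{2n}(\mu_\Omega)}$ over all smooth $\Omega$-psh functions $v$ with $\sup v=0$. Let $w$ be a smooth function with
\[
(\Omega+dd^cw)\wedge\Omega^{n-1}\geq-e ,
\]
where $e$ is a positive measure of mass at most $\ep\int\Omega^n$, and $\ep\geq0$. Put $c_n=\frac12\,24^{-2n}$. If $\mu_\Omega\{w\geq s_0\}\leq c_n$, then
\[
\mu_\Omega\{w\geq s_0+A/2\}\leq4^{n+1}\ep .
\]
\end{lem}

\begin{proof}
Put $y(s)=\mu_\Omega\{w\geq s\}$. Let $s\geq s_0$ and $y(s)<z<3^{-n}$. Choose a smooth $f>0$ with $\int f\,d\mu_\Omega=1$ and $f\geq1/z$ on $\{w\geq s\}$. Solve $(\Omega+dd^cv)^n=f\Omega^n$ with $v$ $\Omega$-psh and $\sup v=0$. Put $b=3z^{1/n}\leq1$. By the inequality of arithmetic and geometric means, on $\{w\geq s\}$ we have
\[
dd^c(w+bv)\wedge\Omega^{n-1}\geq(3-b-1)\,\Omega^n-e\geq\Omega^n-e .
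\]
The set $\{w+bv>s\}$ is contained in $\{w\geq s\}$. By Stokes' formula, the integral of the left side over it is non-positive. So its $\mu_\Omega$-measure is at most $\ep$.

For $d>0$, the set $\{w\geq s+d\}$ is contained in $\{w+bv>s\}\cup\{-bv\geq d\}$. We apply Chebyshev's inequality and let $z\to y(s)$:
\[
y(s+d)\leq\ep+(3A/d)^{2n}\,y(s)^2 .
\]
Put $s_{k+1}=s_k+2^{-k-2}A$. If $y(s_k)\leq c_n4^{-nk}$, then $y(s_{k+1})\leq\ep+\frac12c_n4^{-n(k+1)}$. So the bound $y(s_k)\leq c_n4^{-nk}$ propagates up to the first $k$ with $\ep>\frac12c_n4^{-n(k+1)}$. For that $k$ we get $y(s_k)\leq2\cdot4^n\ep$. If $\ep=0$, the bound holds for all $k$. Since $s_k\leq s_0+A/2$, the lemma follows.
\end{proof}

\medskip
\noindent\textbf{Step 4.} Fix $\tau>0$. Apply Lemma \ref{fujita} to $\zeta+\tau\omega$, with adapted models and $\delta_j\leq\tau$. Then apply Lemma \ref{enoki} to $P_j$ with $\ep=1/j$. This gives $\Omega_j$, $\psi_j$ and $e_j$. We write $\mu_j=\mu_{\Omega_j}$. From now on, all constants are independent of $j$.

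Put $\theta=\theta_\zeta+2\tau\omega$, and let $V_\theta$ be the largest non-positive $\theta$-psh function on $X$. There is a function $\Phi_j$ on $X$ with $\sup\Phi_j=0$ and
\[
\pi_j^\star\big(\theta_\zeta+(\tau+\delta_j)\omega+dd^c\Phi_j\big)=\Omega_j+[N_j].
\]
It is $\theta$-psh, so $\Phi_j\leq V_\theta$. By (iii), there is a constant $C_1$ such that $\|\varphi\|_{L^{2n}(\mu_j)}\leq C_1$ for all $\theta$-psh functions $\varphi$ with $\sup\varphi=0$.

We first show that the numbers $A_j$ attached to $(Y_j,\Omega_j)$ in Lemma \ref{dg} are bounded. Let $v$ be smooth and $\Omega_j$-psh, with $\sup v=0$. Then $\Phi_j+v$ descends to a $\theta$-psh function on $X$. Let $c\geq0$ be such that $\varphi=\Phi_j+v+c$ has supremum $0$. The smooth function $w=v+c=\varphi-\Phi_j$ is at most $-\Phi_j$. So $\mu_j\{w\geq s_0\}\leq c_n$ for $s_0=C_1c_n^{-1/2n}$. Lemma \ref{dg} with $\ep=0$ gives $c=\sup w\leq s_0+A_j/2$. Since $\|v\|_{L^{2n}(\mu_j)}\leq c+2C_1$, we obtain $A_j\leq2s_0+4C_1$.

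Next we consider $w_j=\psi_j-\Phi_j$. By (i),
\[
(\Omega_j+dd^cw_j)\wedge\Omega_j^{n-1}\geq-e_j-\big([N_j]+2[K_{Y_j/X}]\big)\wedge\Omega_j^{n-1}.
\]
By Lemma \ref{fujita}, the mass of the right side tends to $0$, while $\int\Omega_j^n$ has a positive limit.

To start the iteration, observe that on a Zariski open subset of $X$,
\[
\psi_{\Omega_j}\leq C+n\log(1+\tr_\omega\Omega_j),
\]
and that $\int\tr_\omega\Omega_j\ \omega^n=nP_j\cdot\pi_j^\star\omega^{n-1}\leq C$. The measure $\mu$ is absolutely continuous with respect to $\omega^n$. Using (ii), (iii) and the bound on $\Phi_j$, we find a constant $C_2$ with $\mu_j\{w_j\geq C_2\}\leq c_n/2$ for all large $j$.

Regularize $w_j$ by the heat flow of $\Omega_j$. This preserves the differential inequality and the mass of its right side. For a short enough time, it changes $w_j$ by at most $1$ outside a set of $\mu_j$-measure $1/j$. Lemma \ref{dg} now gives a constant $C$ such that $\mu_j\{w_j\geq C\}\to0$.

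By (ii) and (iii), there are therefore sets $\Sigma_j\subset X$ with $\mu(\Sigma_j)\to0$ such that
\begin{equation}\label{bound}
\frac1m\log|u|^2_{\Omega_j}+\phi_\Xi\leq V_\theta+C\quad\text{and}\quad\mu\leq2\mu_j\qquad\text{on }X\setminus\Sigma_j .
\end{equation}
We include in $\Sigma_j$ the zeros of $u$ and the image of the divisor $D\subset Y_j$.

\medskip
\noindent\textbf{Step 5.} We eliminate $\Omega_j$ from \eqref{bound}. Let $0<\delta<1$. For small $c>0$, the conic metric
\[
\omega_\delta=\omega+c\sum dd^c|s_{B_k}|^{2\delta}
\]
has bounded potentials. It dominates $|s_B|^{2\delta}$ times some smooth metric on $T_X\la B\ra$.

Let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $\Omega_j$ with respect to $\omega_\delta$. Then
\[
|u|^{2/m}_{\Omega_j}\geq|u|^{2/m}_{\omega_\delta}\min_{0\leq p\leq n}\lambda_1\cdots\lambda_p .
\]
Since $\lambda_{p+1}\cdots\lambda_n\leq\prod(1+\lambda_i)$, we deduce from \eqref{bound} that on $X\setminus\Sigma_j$,
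\[
|u|_{\omega_\delta}^{2/m}\,e^{\phi_\Xi-V_\theta}\,\mu\ \leq\ C\,\frac{|u|^{2/m}_{\omega_\delta}}{|u|^{2/m}_{\Omega_j}}\,\Omega_j^n\ \leq\ C(\Omega_j+\omega_\delta)^n .
\]
The integral of $(\Omega_j+\omega_\delta)^n$ is at most $(P_j+\pi_j^\star\omega)^n$, which is bounded. The left side does not depend on $j$, and $\mu(\Sigma_j)\to0$. So the left side has finite mass on $X$. Measuring $u$ with a smooth metric on the logarithmic bundle, we obtain
\begin{equation}\label{int}
\int_X|u|^{2/m}\,e^{\phi_\Theta-V_\theta}\,|s_B|^{2n\delta-2t}\,\omega^n<\infty .
\end{equation}

Near a general point of a divisor $E=\{z=0\}$ over $X$, we have $V_\theta\leq\nu_E(\zeta+2\tau\omega)\log|z|^2+O(1)$. The other factors in \eqref{int} are comparable to powers of $|z|$. Hence
\[
\nu_E(\zeta+2\tau\omega)<a(E)-(t-n\delta)\ord_EB+\nu_E(\Theta)+\frac1m\ord_E(u).
\]
Letting $\delta$ and $\tau$ tend to $0$ proves Proposition \ref{klt}.

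\medskip
\noindent\textbf{Step 6.} Let $\Xi$ and $\Theta$ be as in Theorem \ref{key}, and let $\Xi_k$ and $\Theta_k$ be given by Theorem \ref{reg}. Let $\ep>0$. For $t<1$ close to $1$ and $k>t/(1-t)$ large, the currents
\[
\Xi'=t\,\Xi_k+\ep\omega,\qquad\Theta'=t\,\Theta_k+\ep\omega-(1-t)\Ric\omega
\]
are positive. Their classes differ by $K_X+tB$. By \eqref{hyp},
\[
\nu_E(\Xi')+t\ord_EB-\nu_E(\Theta')\leq t(1+1/k)\,a(E)<a(E).
\]
By Proposition \ref{klt}, the class $t\xi+\ep\omega+\frac1mM$ is pseudo-effective, and its multiplicity along $E$ is at most
\[
a(E)-t\ord_EB+\nu_E(\Theta)+\frac1m\ord_E(u).
\]
We let $t\to1$ and $\ep\to0$, and use the lower semi-continuity of $\nu_E$. This proves Theorem \ref{key}.\qed

\section{Proof of Theorems \ref{point} and \ref{main}}

\subsection{The adjoint current}

The following statement supplies the current $\Theta$ at each stage of the iteration.

\begin{prop}\label{adj}
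Let $\alpha$ be nef, let $U\subset X$ be non-empty, and let $\Xi\in\xi$ be a K\"ahler current with logarithmic poles. At least one of the following holds.
\begin{enumerate}
\item[(1)] There is an effective divisor $F$ on a model of $X$ with the following property. For all small $t,\ep>0$ there is a closed positive current $\Theta\in K_X+B+\alpha+\xi+\ep\omega$ which satisfies \eqref{hyp}. Moreover, if $x\in U$ and $\nu_E(\Xi)\leq a_B(E)$ for all $E$ whose centre contains $x$, then $\nu_E(\Theta)\leq t\ord_EF$ for all such $E$.
\item[(2)] There is a map $h:S\to X$ which is negative for $U$. If $K_X+B+\alpha$ is pseudo-effective, then $h(S)$ is contained in the polar set of $\Xi$ or in $\NNef(K_X+B+\alpha)$.
\end{enumerate}
\end{prop}

Let $p:W\to X$ be a sequence of blow-ups over the polar set of $\Xi$, such that $p^\star\Xi=\beta_0+[G]$ with $\beta_0$ smooth, and such that $G+p^\star B+K_{W/X}$ has simple normal crossing support. Let $F$ be effective and exceptional, with $-F$ $p$-ample. The form $\beta_0$ dominates a positive multiple of $p^\star\omega$. So the class $\beta=\beta_0-tF$ is K\"ahler for small $t>0$.

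Put $\Delta_0=p^\star B+G-K_{W/X}$. Let $\Delta$ be obtained from $\Delta_0$ by giving the coefficient $1$ to each exceptional divisor and truncating the other coefficients at $1$. We apply Theorem \ref{mmp} to
\[
L=K_W+\Delta+\beta+p^\star\alpha .
\]
We first run the program over $X$, reaching $p':X'\to X$, and then continue it. There are two cases.
\begin{enumerate}
\item[(A)] All later steps are isomorphisms near $p'^{-1}(U)$, and $L_l$ is nef.
\item[(B)] There is a first later contraction $f_i:X_i\to Z_i$ which has a positive-dimensional fibre through a point of $p'^{-1}(U)$.
\end{enumerate}

We show here that (1) holds if we are in case (A) for all small $t$. Use \eqref{neg} with $i=l$, and put $P=q^\star L_l$. Then
\[
\sigma^\star p^\star(K_X+B+\alpha+\xi)=P+H,\qquad H=R_l+\sigma^\star(\Delta_0-\Delta+tF).
\]
The divisor $-H$ is nef over $X$, and the push-forward of $H$ to $X$ is effective. So $H\geq0$ by the negativity lemma.

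The class $P+\ep\sigma^\star p^\star\omega$ is nef and big. It therefore contains a positive current $T$ with $\nu_E(T)=0$ for all $E$. The current $T+[H]$ is the pull-back of a positive current $\Theta$ in the required class, and $\nu_E(\Theta)=\ord_EH$. Let $a_W(E)$ be the log discrepancy of $E$ over $W$. Then
\[
a_B(E)-\nu_E(\Xi)+\nu_E(\Theta)=a_W(E)-\ord_E\Delta_0+\ord_EH\geq a_W(E)-\ord_E\Delta\geq0 ,
\]
which is \eqref{hyp}.

Now let $x$ be as in (1), and work over a small neighbourhood of $x$. There the coefficients of $\Delta_0$ are at most $1$, so $\Delta\geq\Delta_0$. We may also identify $X_l$ with $X'$ there. Consider
\[
H'=t\sigma^\star F-H=\sigma^\star(\Delta-\Delta_0)-R_l .
\]
We have $q_\star H'\geq0$. Over $X'$, the divisor $-H'$ is numerically equivalent to $-t\sigma^\star F$, which is relatively nef. The negativity lemma gives $H'\geq0$. This proves (1).

\subsection{Subadjunction}

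We now show that case (B) implies (2). The argument adapts Kawamata's \cite{Ka1,Ka2}.

Write $f:X_i\to Z$ for the contraction. There is a Zariski open set $O\supset U$ such that $X^\circ=p'^{-1}(O)$ is also an open subset of $X_i$. Let $V'$ be a positive-dimensional irreducible component of a fibre $f^{-1}(z)$ which meets $p'^{-1}(U)$. It is projective. For $y\in O$, the set $V'\cap p'^{-1}(y)$ is finite, since $L_i$ is negative on the curves of $V'$ and non-negative on those of $p'^{-1}(y)$. Choose a projective resolution $S\to V'$ such that the induced map $S\to X'$ is holomorphic. The resulting map $h:S\to X$ is generically finite onto its image, and this image meets $U$.

Let $V^\nu$ be the normalization of $V'$, and let $C\subset V^\nu$ be a general complete intersection curve of very ample divisors. We also regard $C$ as a curve on $S$. We will prove that
\begin{equation}\label{sub}
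(K_S+B_S^U+h^\star\alpha)\cdot C\leq L_i\cdot C .
\end{equation}
Since $L_i\cdot C<0$, this shows that $h$ is negative for $U$.

Let $B'$ be the sum of the components of $B$ which do not contain $h(S)$. All components of $p^{-1}(B')$ have coefficient $1$ in $\Delta$. Lower slightly the other coefficients equal to $1$, and add the difference to $\beta$. This gives
\[
L=K_W+\Delta_1+\beta_1+p^\star\alpha ,
\]
with $\beta_1$ K\"ahler and $\lfloor\Delta_1\rfloor=p^{-1}(B')$.

Take a common resolution as in \eqref{neg}, with $q$ projective, on which all the divisors below have simple normal crossings. Let $\wh\alpha$ be the pull-back of $\alpha$. Let $F'$ be a small effective $\sigma$-exceptional divisor such that $\wh\beta=\sigma^\star\beta_1-F'$ is K\"ahler. Then
\begin{equation}\label{crep}
q^\star L_i=K_{\wh W}+\Gamma+\wh\beta+\wh\alpha,\qquad\Gamma=\sigma^\star\Delta_1-K_{\wh W/W}-R_i+F'.
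\end{equation}
The divisor $\Gamma$ has three properties.
\begin{enumerate}
\item[(P1)] Its components with negative coefficient are $q$-exceptional.
\item[(P2)] Its components whose image in $X_i$ contains $V'$ have coefficient less than $1$.
\item[(P3)] The set $X^\circ\cap p'^{-1}(B')$ is covered by images of components with coefficient at least $1$.
\end{enumerate}
The first is clear. For the second, a log canonical place of $(W,\Delta_1)$ maps into $B'$, so its image in $X_i$ cannot contain $V'$; we then take $F'$ small enough. For the third, the set in question is the support of a Cartier divisor on $X^\circ$, and its components are transforms of components of $p^{-1}(B')$.

If $Z$ is a point, then $V'=X_i$, and $C$ avoids the images of the $q$-exceptional divisors. In this case \eqref{sub} follows from \eqref{crep}, (P1) and (P3).

Assume now that $\dim Z>0$, and work over a small neighbourhood of $z$. We may assume that the maximal ideal of $z$ generates an invertible ideal $\cO(-F_z)$ on $\wh W$. This line bundle is globally generated, hence semi-positive. Let $c>0$ be maximal such that the components of $\Gamma+cF_z$ whose image contains $V'$ have coefficient at most $1$. Those which reach $1$ lie in $F_z$, so their image is exactly $V'$. Choose one of them, $E$, and lower the coefficients of the others slightly. We obtain
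\[
q^\star L_i=K_{\wh W}+E+\Gamma'+\beta'+\wh\alpha .
\]
Here $\beta'$ is K\"ahler near the fibre, $E$ is not a component of $\Gamma'$, and $\Gamma'$ satisfies (P1)--(P3).

Let $\cL=\cO(-\lfloor\Gamma'\rfloor)$, and let $\{\Gamma'\}$ be the fractional part of $\Gamma'$. The $\R$-line bundle $\cL-E-K_{\wh W}-\{\Gamma'\}$ has class $\beta'+\wh\alpha-q^\star L_i$, so it is $q$-ample. The relative Kawamata--Viehweg theorem \cite[Theorem 3.7]{Nak} gives $R^1q_\star\cL(-E)=0$. Hence $q_\star\cL\to q_\star(\cL|_E)$ is surjective.

By (P1), $q_\star\cL$ is an ideal sheaf. It is trivial at the general point of $V'$ by (P2), and it vanishes on $X^\circ\cap p'^{-1}(B')$ by (P3). Let $g:E\to V^\nu$ be the induced map. By the surjectivity, $\cI=g_\star(\cL|_E)$ is the ideal of $\cO_{V^\nu}$ generated by $q_\star\cL$. The general point of each component of $B_S^U$ maps to $X^\circ\cap p'^{-1}(B')$. Therefore
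\begin{equation}\label{degI}
-\deg\cI|_C\geq B_S^U\cdot C .
\end{equation}

Since $C$ is general, $E_C=g^{-1}(C)$ is smooth and projective, $\{\Gamma'\}|_{E_C}$ has simple normal crossings, and $g_\star(\cL|_{E_C})=\cI|_C$. Put
\[
\cL'=\cL|_{E_C}\otimes g^\star\big(K_C\otimes\cI|_C^{-1}\big),
\]
so that $g_\star\cL'=K_C$. The class $\wh\alpha|_{E_C}$ is the pull-back of $h^\star\alpha|_C$. By adjunction, the class of $\cL'-K_{E_C}-\{\Gamma'\}|_{E_C}$ is the sum of $\beta'|_{E_C}$ and the pull-back of a class on $C$ of degree
\[
d=(K_S+h^\star\alpha)\cdot C-\deg\cI|_C-L_i\cdot C .
\]
If $d\geq0$, this $\R$-line bundle is ample, and Kawamata--Viehweg vanishing gives $H^1(E_C,\cL')=0$. This is impossible, because $H^1(C,K_C)$ injects into that group by the Leray spectral sequence. So $d<0$, and \eqref{sub} follows from \eqref{degI}.

It remains to locate $h(S)$ when $K_X+B+\alpha$ is pseudo-effective. Suppose that $h(S)$ lies in neither of the two sets in (2). Then a very general point $y\in h(S)\cap O$ lies outside both. We have
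\[
L=p^\star(K_X+B+\alpha)+\beta+(\Delta-p^\star B+K_{W/X}).
\]
The last divisor is effective and lies over the polar set of $\Xi$. As $\beta$ is K\"ahler, $L$ contains a positive current $T$ which is smooth over a neighbourhood of $y$. Over such a neighbourhood, $W$, $X'$ and $X_i$ all coincide with $X$.

By \eqref{neg} and the normality of $X_i$, the current $T$ induces a positive current with local potentials in the class $L_i$. It is smooth near $y\in V'$. So $L_i$ is non-negative on the irreducible curves of $V'$ through $y$, a contradiction. Proposition \ref{adj} is proved.\qed

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{point}]
Put $\zeta=\alpha+\frac1mM$. We prove by induction on $k\geq0$ that $k\zeta$ is pseudo-effective and that
\begin{equation}\label{ind}
\nu_E(k\zeta)\leq a_B(E)\quad\text{for all $E$ whose centre contains $x$.}
\end{equation}
This is trivial for $k=0$. Assume it for $k$, and let $\ep>0$. Apply Theorem \ref{reg} to a current with minimal singularities in $k\zeta+\frac\ep2\omega$. We obtain a K\"ahler current $\Xi\in k\zeta+\ep\omega$ with logarithmic poles such that
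\begin{equation}\label{poles}
\nu_E(\Xi)\leq\nu_E(k\zeta)\quad\text{for all }E.
\end{equation}
By hypothesis, alternative (2) of Proposition \ref{adj} does not occur. Let $F$ and $\Theta$ be given by alternative (1). Apply Theorem \ref{key} to $\Theta$ and to the sum of $\Xi$ and a K\"ahler form in $\alpha+\ep\omega$. It shows that $(k+1)\zeta+2\ep\omega$ is pseudo-effective.

If the centre of $E$ contains $x$, then $\ord_E(u)=0$, and \eqref{concl} gives
\[
\nu_E\big((k+1)\zeta+2\ep\omega\big)\leq a_B(E)+t\ord_EF .
\]
Let $t\to0$ and then $\ep\to0$. This proves the assertion for $k+1$.

Dividing \eqref{ind} by $k$, we find $\nu_E(\zeta)=0$ for all $E$ whose centre contains $x$. In particular $x\notin\NNef(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inclusion of $\cF$ gives a section of $\Lambda^r(\otimes^mT_X^\star\la B\ra)\otimes(\det\cF)^{-1}$ without zeros outside $Z(\cF)$. We write this bundle as
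\[
\Big(\Lambda^r(\otimes^mT_X^\star\la B\ra)\otimes(\det T_X\la B\ra)^\kappa\Big)\otimes M,\qquad M=\kappa(K_X+B)-\det\cF .
\]
The first factor is obtained from $T_X\la B\ra$ by a representation of $GL_n$. By the definition of $\kappa$, all its weights lie in $[0,\kappa]^n$. Each irreducible summand thus has a Young diagram with at most $\kappa$ columns, and so it is a direct summand of a product of $\kappa$ exterior powers. Hence, for every $x\notin Z(\cF)$, there is a $\kappa$-fold tensor $u$ with values in $M$ such that $u(x)\neq0$. Note that $\zeta_\cF=\alpha+\frac1\kappa M$.

For (a) and (b), we apply Theorem \ref{key}. We take for $\Xi$ a K\"ahler form in $\alpha+\ep\omega$, and for $\Theta$ a current with minimal singularities in $K_X+B+\alpha+\ep\omega$. In (b) we choose $x$ in the centre of $E$, so that $\ord_E(u)=0$. Then we let $\ep\to0$.

For (c), let $x$ be a point as in the statement, and run the induction above with $U=\{x\}$. It cannot go on forever, since $x\in\NNef(\zeta_\cF)$. So alternative (2) of Proposition \ref{adj} occurs for some $\Xi$ satisfying \eqref{poles}. The variety $V=h(S)$ contains $x$, so it is not contained in $\NNef(K_X+B+\alpha)$. Hence it lies in the polar set of $\Xi$, which is contained in $\NNef(\zeta_\cF)$ by \eqref{poles}. The classes $K_S+h^\star\alpha$ and $K_S$ are negative on a covering family of curves. By the ramification formula, $K_{\wt V}+\alpha$ is not pseudo-effective. By \cite{MM}, $S$ is uniruled, and so is $V$.

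For (d), take $U=X$, and let $h:S\to X$ be generically finite onto its image $V$. Apply the logarithmic ramification formula on a model of $S$ which dominates $\wt V$, and push forward to $S$. This shows that $K_S+B_S^X+h^\star\alpha$ is pseudo-effective. So there is no negative map, and Theorem \ref{point} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bb}]
Let $s>0$, and suppose that $M+ms\omega$ is not pseudo-effective, or has $x$ in its non-nef locus. By Theorem \ref{point} with $\alpha=s\omega$, there is a map $h:S\to X$ which is negative for $\{x\}$. Thus $s\,h^\star\omega\cdot C'<-K_S\cdot C'$ for a covering family of curves $C'$. On curves, $h^\star\omega$ agrees with a nef $\R$-divisor of $S$. By bend-and-break with the optimal constant \cite[Theorem 1.1]{JLR}, a general point of $S$ lies on a rational curve of $h^\star\omega$-degree at most
\[
(\dim S+1)\,\frac{h^\star\omega\cdot C'}{-K_S\cdot C'}<\frac{n+1}s .
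\]
These curves are not contracted by $h$, and their images have bounded volume. Passing to a limit cycle, we find a rational curve $\Gamma\ni x$ with $\omega\cdot\Gamma\leq(n+1)/s$.

If $M$ is not pseudo-effective or $x\in\NNef(M)$, this applies for small $s$, which gives the first assertion. For the second, it applies to every $s<-M\cdot C/(m\,\omega\cdot C)$. We conclude because curves of bounded volume have only finitely many classes.
\end{proof}

\section{Further remarks}

The following examples show to what extent the statements are sharp. In all of them $\alpha=0$, and $B=0$ except in 5.3.

\subsection{The constants}
Let $X$ be the product of a curve of genus at least $2$ and a torus of dimension $n-1$. Then $\otimes^mT_X^\star$ is a direct sum of line bundles indexed by words. A word with $k$ letters equal to $1$ contributes $kK_X$. So there is a subbundle of rank $r$ with first Chern class $\kappa K_X$, and $\kappa$ cannot be lowered in Theorem \ref{main}.

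The constant in Corollary \ref{bb} is attained on $\mathbb P^n$, with $p_1=\dots=p_m=n$ and $M=mK_X$.

\subsection{The inequality can fail on a rational curve}
Let $X\subset\mathbb P^3$ be a smooth quintic containing a line $C$. Then $K_X$ is ample, $K_X\cdot C=1$ and $C^2=-3$. The divisor $A=3K_X+C$ is the pull-back of an ample divisor under the contraction $c:X\to X_0$ of $C$.

A neighbourhood of $C$ is isomorphic to a neighbourhood of the zero section in $\cO_{\mathbb P^1}(-3)$. There we have $K_X\simeq\cO(1)$ and $T_X\la C\ra\simeq\cO(1)^{\oplus2}$, and the vertical tangent vectors form a subbundle $\cO(-3)\subset T_X$. The bundles
\[
\otimes^5T_X\la C\ra\otimes K_X^{-1}\quad\text{and}\quad\otimes^4T_X\la C\ra\otimes\cO(-3)\otimes K_X^{-1}
\]
are therefore globally generated near $C$. Their images in $\mathcal V=\otimes^5T_X\otimes K_X^{-1}$ span a plane at each point of $C$.

For large $k$, the sheaf $c_\star\mathcal V(kA)$ is globally generated. The global sections of $\mathcal V(kA)$ then span at least a plane at each point of $C$, and the whole fibre elsewhere. So a general section $u$ vanishes nowhere. It is a $5$-fold tensor with values in $M=kA-K_X$, and $M\cdot C=-1$. Since $T_X^\star\simeq T_X\otimes K_X$, it defines a subbundle $L=5K_X-M$ of $\otimes^5T_X^\star$ with
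\[
L\cdot C=6>5=5K_X\cdot C .
\]

\subsection{The boundary in Theorem \ref{point}}
One cannot replace $B_S^U$ by the full boundary $B_S^X$. In the previous example, let $\sigma:X_1\to X$ be the blow-up of two points of $C$, and let $B$ be the exceptional divisor. Then $u$ lifts to a $5$-fold tensor on $(X_1,B)$ with values in $\sigma^\star M+5B$, without zeros outside $B$. The strict transform $C_1$ of $C$ lies in the non-nef locus of this line bundle.

On the other hand, $C_1$ meets $B$ twice, and it is the only rational curve through a very general point $x\in C_1$. So $K_{\wt V}+B_{\wt V}$ is pseudo-effective for every positive-dimensional $V\ni x$. We do not know whether, in general, this weaker condition and $u(x)\neq0$ imply that $M$ is non-negative on the curves through $x$.

\subsection{The bound on multiplicities}
Let $X_0$ be a surface with ample canonical bundle and a single singular point, of type $A_{k-1}$. Let $X$ be its minimal resolution, with exceptional chain $E_1,\dots,E_{k-1}$. Write the singularity as $\mathbb C^2/\mu_k$, with coordinates $(x,y)$ such that $x^k$ has order $i$ along $E_i$. The invariant tensor $(dx)^{\otimes k}$ has a pole of order $k-i$ along $E_i$.

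Let $A$ be sufficiently ample on $X_0$. A general section of $(\otimes^kT_{X_0}^\star)^{\star\star}\otimes A$ defines a subsheaf $L=-A-\sum b_iE_i$ of $\otimes^kT_X^\star$, with $Z(L)$ finite and $b_i\geq k-i$. Then $\nu_{E_1}(\zeta_L)=b_1/k\geq1-1/k$. The bound given by Theorem \ref{main}(b) is $1$.

\subsection{Singular twists}
The coefficient of $a_B(E)$ in \eqref{hyp} cannot be increased. Let $X=\mathbb P(\cO\oplus N)$ be a ruled surface over a curve of genus $2$, with $\deg N=e>2$. Let $C_0$ and $C_\infty$ be disjoint sections with $C_0^2=-e$. Then
\[
-K_X\equiv(1+2/e)\,C_0+(1-2/e)\,C_\infty ,
\]
and the class of $C_\infty$ is semi-positive. So $\xi=-K_X$ contains a positive current $\Xi$ with $\nu_E(\Xi)\leq(1+2/e)\,a(E)$ for all $E$, and we may take $\Theta=0$.

The tangent bundle along the fibres gives a $1$-fold tensor with values in the relative canonical bundle $M$. The class $\xi+M$ is $-2$ times the class of a fibre, which is not pseudo-effective. In particular, the extension to pseudo-effective $\alpha$ suggested at the end of Section 3 of the preprint version of \cite{CP16} needs a hypothesis such as \eqref{hyp}, even when $B=0$.

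\end{document}
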